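\documentclass[11pt]{amsart}
\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[An elementary proof of the Hopf-Lax formula]{An elementary proof of the Hopf-Lax formula for mixed $p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

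\begin{abstract}
Mourrat and Panchenko showed that the free energy of a mixed $p$-spin model in an external field indexed by a Ruelle probability cascade converges to a Hopf-Lax formula. We give a short proof of their theorem, and thus of the Parisi formula, for every mixture and every bounded spin distribution. The synchronization of overlaps, which they derived from ultrametricity, is obtained here from a Gaussian integration by parts with two replicas.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi(r) := \sum_{p \ge 2} \beta_p^2 r^p$ be a power series that converges for all $r \in \R$, and let $(H_N(\si))_{\si \in \R^N}$ be a centered Gaussian field such that
\[
\E\, H_N(\si) H_N(\si') = N \xi(R), \qquad R := N^{-1} \si\cdot\si'.
\]
The reference measure is $P_N := P_1^{\otimes N}$, where $P_1$ is a probability measure on a bounded interval $[-\sqrt D,\sqrt D]$. For $\pm1$ spins, the limit free energy of this model was predicted by Parisi \cite{Parisi} and established in \cite{Guerra, TPF, PanPF}; for general $P_1$, see \cite{Pvec}. Mourrat \cite{M19} observed that Parisi's expression is one value of the solution of a Hamilton-Jacobi equation, and conjectured that the other values describe the following enriched model.

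Let $\MM_b(\R_+)$ be the set of probability measures on $\R_+$ with bounded support. For $\mu$ in this set, put $\mu^{-1}(r) := \inf\{s \ge 0 : \mu([0,s]) \ge r\}$ and $X_\mu := \mu^{-1}(U)$, where $U$ is one fixed uniform random variable on $[0,1]$. Let $\mathfrak R$ be the Ruelle probability cascade whose overlap $\alpha\cdot\alpha'$ is uniform on $[0,1]$, see \cite[Theorem~2.17]{Pbook}. Given $\mathfrak R$, let $z^\mu(\alpha) \in \R^N$ have independent centered Gaussian coordinates with covariance $\mu^{-1}(\alpha\cdot\alpha')$. Both are independent of $H_N$. For $t \ge 0$, define
\begin{gather*}
H_N^{t,\mu}(\si,\alpha) := \sqrt t H_N(\si) + \si\cdot z^\mu(\alpha) - \frac{Nt}{2}\xi(N^{-1}|\si|^2) - \frac12 \mu^{-1}(1)|\si|^2,
\\
F_N(t,\mu) := \frac1N \E\log\iint \exp\big(H_N^{t,\mu}(\si,\alpha)\big)\,\d P_N(\si)\,\d\mathfrak R(\alpha).
\end{gather*}
Let $\psi(\mu) := F_1(0,\mu)$ and $\xi^*(a) := \sup_{r\ge0}(ar - \xi(r))$. We have $t\xi^*(a/t) = (t\xi)^*(a)$ for $t>0$, and we use this identity as a definition when $t=0$. The conjecture was settled by Mourrat and Panchenko \cite[Theorem~1.1]{MP}, and our purpose is to give a simpler proof of their result.

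\begin{theorem}\label{t.main}
For all $t\ge0$ and $\mu\in\MM_b(\R_+)$,
\begin{equation}\label{e.main}
\lim_{N\to\infty}F_N(t,\mu) = \inf_{\nu\in\MM_b(\R_+)}\Big(\psi(\nu) + \frac t2\,\E\,\xi^*\Big(\frac{X_\nu-X_\mu}{t}\Big)\Big).
\end{equation}
\end{theorem}

The difficulty is to show that the overlaps synchronize, meaning that $R$ is close to a deterministic function of $\alpha\cdot\alpha'$. In \cite{MP}, and in later work such as \cite{M21, CM}, this is deduced by the method of \cite{Pmulti} from the Ghirlanda-Guerra identities \cite{GG} and Panchenko's ultrametricity theorem \cite{PUltra}. The proof in \cite{MP} also relies on Talagrand's positivity principle, the cavity computation with constrained self-overlap of \cite{Pvec}, the convexity theorem of \cite{AC}, and a minimax argument.

A second route was opened recently by Aronow and Lopatto \cite{AL}, for the Sherrington-Kirkpatrick model, and developed by Ho \cite{Ho} and by Boursier and Mourrat \cite{BM}; see also \cite{EK}. It avoids ultrametricity, and uses instead the Parisi equation in $\R^N$, the associated diffusion, and the Brascamp-Lieb inequality conditionally on a sampled configuration. The conditioning is then handled by symmetry, which in general requires restricting the set of configurations. The resulting estimates hold at every sufficiently regular $\mu$, which matters for non-convex models.

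For Theorem~\ref{t.main}, synchronization on average over a small change of $\mu$ is enough, and this turns out to be elementary. Take a cascade with $k$ equally likely overlap levels, and let $\rho_a$ be the mean of $R$ at level $a$. These means increase with $a$ and lie in $[0,D]$. One integration by parts (Lemma~\ref{l.variance}) bounds the standard deviation of $R$ at level $a$ by
\begin{equation}\label{e.idea}
2\sqrt{D(\rho_{a+1}-\rho_a)},
\end{equation}
up to the fluctuations of the energy per spin of the external field, which are small on average by convexity. The average of \eqref{e.idea} over $a$ is at most $2D/\sqrt k$. Guerra's interpolation \cite{Guerra} and the Aizenman-Sims-Starr scheme \cite{ASS} then give the two bounds, directly in the form \eqref{e.main}. None of the tools listed in the last two paragraphs is needed. We only quote two standard properties of cascades, \eqref{e.lip} and \eqref{e.rpc} below, and they serve to eliminate $\mathfrak R$ from the definition of $F_N$.

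To our knowledge, the bound \eqref{e.idea} and its proof are new. Several of the surrounding ideas are borrowed. The tilted measures of Section~\ref{s.sync} are those of \cite{Guerra} and \cite[Chapter~14]{Tbook}. Testing a concentrated energy against a function of the overlap is the idea behind \cite{GG}. A synchronization bound for $k$ equally likely levels was derived from ultrametricity in \cite[Section~5]{M21}, and cavity computations for the enriched model without constraint on the self-overlap appear in \cite{CM}. The martingale of conditional means of $\si$ is used, in continuous time, in \cite{Ho, BM}.

The second theorem of \cite{MP} removes the correction involving $\xi(N^{-1}|\si|^2)$ from the energy, and we include a short derivation of it as well. For $s\ge0$ and $h\in\R$, let $\FF_N(s,t,\mu,h)$ be defined as $F_N(t,\mu)$, with $\frac{Ns}{2}\xi(N^{-1}|\si|^2) + h|\si|^2$ added to $H_N^{t,\mu}$. Put $\Psi(\mu,h) := \FF_1(0,0,\mu,h)$.

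\begin{theorem}\label{t.soft}
For all $s,t\ge0$, $\mu\in\MM_b(\R_+)$ and $h\in\R$, the sequence $\FF_N(s,t,\mu,h)$ converges to
\[
\sup_{h'\in\R}\,\inf_{\nu\in\MM_b(\R_+)}\Big(\Psi(\nu,h') + \frac t2\,\E\,\xi^*\Big(\frac{X_\nu-X_\mu}{t}\Big) - \frac s2\,\xi^*\Big(\frac{2(h'-h)}{s}\Big)\Big).
\]
\end{theorem}

The choice $s=t=1$, $\mu=\delta_0$, $h=0$ gives the limit of $N^{-1}\E\log\int e^{H_N}\,\d P_N$.

\subsection*{Organization of the paper}
Section~\ref{s.sync} expresses the free energy through a finite recursion and states the synchronization estimate, Proposition~\ref{p.sync}. Theorem~\ref{t.main} is deduced from it in Section~\ref{s.hl}. The proposition is proved in Section~\ref{s.proof}, and Theorem~\ref{t.soft} in Section~\ref{s.soft}.

\section{Synchronization estimate}\label{s.sync}

We fix an integer $k\ge3$, which will be sent to infinity after $N$.

\subsection{The recursion}
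Let $\omega_0,\ldots,\omega_{k-1}$ be independent continuous centered Gaussian fields on the support of $P_N$, and let $C_\ell(\si,\si')$ be the covariance of $\omega_0+\cdots+\omega_\ell$. We call $C=(C_\ell)_{0\le\ell<k}$ a \emph{model}, and write $\|C\|_\infty := \max_\ell\sup|C_\ell|$. Models form a convex cone. Let $\omega_k := \si$ be an independent sample from $P_N$, and define
\begin{equation}\label{e.rec}
\begin{gathered}
Y_k := \sum_{\ell=0}^{k-1}\omega_\ell(\si) - \frac12 C_{k-1}(\si,\si),
\\
Y_{\ell-1} := \frac k\ell\log\E_{\omega_\ell}\exp\Big(\frac\ell k Y_\ell\Big)\quad(1\le\ell\le k),
\qquad \Phi(C) := \E\, Y_0,
\end{gathered}
\end{equation}
where $\E_{\omega_\ell}$ integrates $\omega_\ell$ only. Thus $Y_\ell$ is measurable with respect to the $\si$-algebra $\cF_\ell$ generated by $\omega_0,\ldots,\omega_\ell$.

Here are the two facts that we quote. First,
\begin{equation}\label{e.lip}
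|F_N(t,\mu)-F_N(t,\nu)| \le \frac D2\,\E|X_\mu-X_\nu|.
\end{equation}
This follows by Gaussian interpolation, since $|R|\le D$ and $\alpha\cdot\alpha'$ remains uniform under the averaged Gibbs measure; see \cite[Propositions~4.8 and~5.1]{CM}. Second, for $0\le q_0\le\cdots\le q_{k-1}$,
\begin{equation}\label{e.rpc}
N F_N\Big(t,\frac1k\sum_{\ell=0}^{k-1}\delta_{q_\ell}\Big) = \Phi\Big(\big(Nt\xi(R)+q_\ell\,\si\cdot\si'\big)_{0\le\ell<k}\Big).
\end{equation}
For such a measure, $\mathfrak R$ reduces to the finite cascade with parameters $\frac1k,\ldots,\frac{k-1}k$, and \eqref{e.rpc} is the recursive formula for averages over that cascade \cite[Theorem~2.9]{Pbook}. Neither fact uses that $P_N$ is a product measure.

\subsection{Tilted measures and interpolation}
Sample $\omega_0$ from its law, and then each $\omega_\ell$ in turn from its law tilted by $\exp(\frac\ell k(Y_\ell-Y_{\ell-1}))$, which is a probability density by \eqref{e.rec}. We denote by $\la\,\cdot\,\ra$ the resulting expectation, which is over the fields as well as $\si$. Its density with respect to the original product law has logarithm
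\begin{equation}\label{e.density}
\sum_{\ell=1}^k\frac\ell k(Y_\ell-Y_{\ell-1}) = Y_k-\frac1k\sum_{\ell=0}^{k-1}Y_\ell.
\end{equation}
For $0\le a<k$, let $\la\,\cdot\,\ra_a$ be the expectation over two copies $\omega,\omega'$ of this tilted sequence that agree up to index $a$ and are independent given $\cF_a$. Primes refer to the second copy. Differentiating \eqref{e.rec} gives
\begin{equation}\label{e.diff}
\partial Y_\ell = \la\partial Y_k\mid\cF_\ell\ra,
\end{equation}
where $\partial$ is the derivative in a parameter of $Y_k$, or in a Gaussian coordinate of $\omega_b$ with $b\le\ell$. When a field is a sum of independent fields, we may record the summands separately in $\omega_b$; this changes neither $\Phi$ nor the law of $(\si,\si')$. The suprema of the fields have all exponential moments, which justifies the differentiations and integrations by parts below.

\begin{lemma}\label{l.interp}
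Let $C^0,C^1$ be models, and $C^s := (1-s)C^0+sC^1$. For $s\in(0,1)$, with the brackets of $C^s$,
\[
\frac{\d}{\d s}\Phi(C^s) = -\frac1{2k}\sum_{\ell=0}^{k-1}\big\la (C^1_\ell-C^0_\ell)(\si,\si')\big\ra_\ell.
\]
\end{lemma}

\begin{proof}
Write $\omega_b=\sqrt{1-s}\,\omega_b^0+\sqrt s\,\omega_b^1$, and expand $\omega_b^1=\sum_jg_j\phi_j$ with independent standard Gaussians $g_j$ and deterministic functions $\phi_j$. By \eqref{e.diff}, the derivative of \eqref{e.density} in $g_j$ is $\sqrt s\,\big(\phi_j(\si)-\frac1k\sum_{\ell=b}^{k-1}\la\phi_j(\si)\mid\cF_\ell\ra\big)$. If $\Gamma_b$ is the covariance of $\omega_b^1$, Gaussian integration by parts therefore gives
\[
s^{-1/2}\la\omega_b^1(\si)\ra-\la\Gamma_b(\si,\si)\ra = -\frac1k\sum_{\ell=b}^{k-1}\la\Gamma_b(\si,\si')\ra_\ell.
\]
Sum over $b$, and subtract the analogous identity for $C^0$. The left side becomes $2\la\partial_sY_k\ra$, which equals $2\frac{\d}{\d s}\Phi(C^s)$ by \eqref{e.diff}.
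\end{proof}

In particular,
\begin{equation}\label{e.lip2}
|\Phi(C^1)-\Phi(C^0)|\le\frac1{2k}\sum_{\ell=0}^{k-1}\sup|C^1_\ell-C^0_\ell|.
\end{equation}
Note also that $\Phi$ is \emph{additive}: if the coordinates of $\si$ are split into two groups and $C$ is the sum of one model for each group, then $\Phi(C)$ is the sum of the two values. Indeed, every expectation in \eqref{e.rec} then factorizes.

\subsection{The perturbation}
From now on, all models have $C_0=0$, so that $Y_0$ is deterministic, and we only specify $C_\ell$ for $1\le\ell<k$. For $x\in\R^{k-1}$, let $\Phi(C,x)$ and $\la\,\cdot\,\ra_a^{C,x}$ be the quantities associated with the perturbed model
\[
C_\ell+(x_1^2+\cdots+x_\ell^2)\,\si\cdot\si'.
\]
We write $\E_x$ for the uniform average over $x\in B := [1/k,2/k]^{k-1}$.

The free energy $F_N(t,\mu)$ is approximated using the model $C^{N,t,\mu}$ given by
\[
C^{N,t,\mu}_\ell := Nt\xi(R)+q^\mu_\ell\,\si\cdot\si',\qquad q_\ell^\mu := k\int_{\ell/k}^{(\ell+1)/k}\mu^{-1}(r)\,\d r.
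\]
Replacing $\mu^{-1}$ by its averages on the $k$ intervals of length $1/k$ changes it by at most $\mu^{-1}(1)/k$ in $L^1$. We apply \eqref{e.lip} and \eqref{e.rpc}, and then \eqref{e.lip2} to set $C_0$ to zero and add the perturbation. This gives, for every $x\in B$,
\begin{equation}\label{e.approx}
\Big|\frac1N\Phi(C^{N,t,\mu},x)-F_N(t,\mu)\Big|\le\frac{t\xi(D)+2D\mu^{-1}(1)+4D}{2k}.
\end{equation}

In any perturbed model, let $m_\ell := \la\si\mid\cF_\ell\ra$, and for $1\le a<k$, let
\[
\rho_a=\rho_a(C,x) := \la R\ra_a^{C,x}=N^{-1}\la|m_a|^2\ra.
\]
Since $(m_\ell)$ is a martingale that ends at $m_k=\si$, we have
\begin{equation}\label{e.mono}
0\le\rho_1\le\cdots\le\rho_{k-1}\le D.
\end{equation}
The next result says that $R$ is close to $\rho_a$ at most levels $a$, and that this survives a bounded change of the model.

\begin{proposition}\label{p.sync}
There is a constant $c_k\ge1$, depending only on $k$ and $D$, with the following property. For every $N$ and every model $C$, there is a continuous function $\gamma:B\to\R_+$ with $\E_x\gamma(x)\le c_k$ such that, for every $x\in B$ and every model $\widetilde C$,
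\[
\frac1k\sum_{a=1}^{k-1}\big\la|R-\rho_a(C,x)|\big\ra_a^{\widetilde C,x}\le\frac{4D}{\sqrt k}+\frac{\gamma(x)+c_k\|\widetilde C-C\|_\infty}{\sqrt N}.
\]
\end{proposition}

\section{Hopf-Lax formula}\label{s.hl}

We now deduce Theorem~\ref{t.main} from Proposition~\ref{p.sync}. Replacing $\xi$ by $t\xi$, which may vanish identically, we can assume that $t=1$. Let $I$ be the right side of \eqref{e.main}. The letter $c$ denotes constants that do not depend on $N$, $k$ or $x$.

\subsection{Upper bound}
Fix $\nu\in\MM_b(\R_+)$, and let $C^s := (1-s)C^{N,0,\nu}+sC^{N,1,\mu}$ and $\rho_\ell := \rho_\ell(C^s,x)$. By Lemma~\ref{l.interp}, and because $\la R\ra_\ell=\rho_\ell\ge0$,
\begin{align*}
\frac1N\frac{\d}{\d s}\Phi(C^s,x)
&=\frac1{2k}\sum_{\ell=1}^{k-1}\big\la(q_\ell^\nu-q_\ell^\mu)R-\xi(R)\big\ra_\ell
\\
&\le\frac1{2k}\sum_{\ell=1}^{k-1}\xi^*(q_\ell^\nu-q_\ell^\mu)+\frac{\xi'(D)}{2k}\sum_{\ell=1}^{k-1}\la|R-\rho_\ell|\ra_\ell.
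\end{align*}
The function $\xi^*$ is convex and nonnegative, so the first term is at most $\frac12\E\xi^*(X_\nu-X_\mu)$ by Jensen's inequality. We average over $x$, bound the second term by Proposition~\ref{p.sync} with $\widetilde C=C=C^s$, and integrate in $s$. Additivity gives $\Phi(C^{N,0,\nu},x)=N\Phi(C^{1,0,\nu},x)$. Using \eqref{e.approx} at both endpoints, we obtain
\[
F_N(1,\mu)\le\psi(\nu)+\frac12\E\xi^*(X_\nu-X_\mu)+\frac c{\sqrt k}+\frac{c\,c_k}{\sqrt N}.
\]
Letting $N\to\infty$ and then $k\to\infty$, and optimizing over $\nu$, we conclude that $\limsup_N F_N(1,\mu)\le I$.

\subsection{Lower bound}
Write $\Phi_N(x) := \Phi(C^{N,1,\mu},x)$. Fix $N\ge2$ and $x\in B$, and let $C := C^{N,1,\mu}$ and $\rho_\ell := \rho_\ell(C,x)$, with the convention $\rho_0 := 0$. Let $\gamma$ be the function that Proposition~\ref{p.sync} associates with $C$. The function $\theta(r) := r\xi'(r)-\xi(r)$ and the derivative $\xi'$ vanish at $0$ and are nondecreasing on $\R_+$. Since $\xi$ is convex on $\R_+$, we have $\xi^*(\xi'(r))=\theta(r)$ for $r\ge0$.

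Let $\nu$ be the law of $X_\mu+\xi'(\rho_{\lfloor kU\rfloor})$. By \eqref{e.mono}, this random variable is a nondecreasing function of $U$, so it equals $X_\nu$ almost surely. Hence $\nu^{-1}(1)\le\mu^{-1}(1)+\xi'(D)$, and
\[
q_\ell^\nu=q_\ell^\mu+\xi'(\rho_\ell),\qquad\E\xi^*(X_\nu-X_\mu)=\frac1k\sum_{\ell=1}^{k-1}\theta(\rho_\ell).
\]
With $R^- := (N-1)^{-1}\sum_{i<N}\si_i\si_i'$, consider
\[
A_\ell := C_\ell+\theta(\rho_\ell),\qquad
A^-_\ell := (N-1)\xi(R^-)+q_\ell^\mu\,\si\cdot\si'+\xi'(\rho_\ell)\,\si_N\si_N'.
\]
Both are models, again by \eqref{e.mono}. The second is the sum of $C^{N-1,1,\mu}$ on the first $N-1$ coordinates and $C^{1,0,\nu}$ on the last one. Lemma~\ref{l.interp} gives the first of the following relations, and additivity together with \eqref{e.approx} gives the second:
\begin{equation}\label{e.ends}
\begin{aligned}
\Phi(A,x)&=\Phi_N(x)-\tfrac12\E\xi^*(X_\nu-X_\mu),\\
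\Phi(A^-,x)&\ge\Phi_{N-1}(x)+\psi(\nu)-c/k.
\end{aligned}
\end{equation}
Since $R^-=R+(R-\si_N\si_N')/(N-1)$, Taylor's formula shows that, uniformly in $\si$ and $\si'$,
\[
A^-_\ell-A_\ell=\theta(R)-\theta(\rho_\ell)-\big(\xi'(R)-\xi'(\rho_\ell)\big)\si_N\si_N'+O(N^{-1}).
\]
Thus $|A_\ell^--A_\ell|\le c|R-\rho_\ell|+c/N$, and every model $\widetilde C$ on the segment from $A$ to $A^-$ satisfies $\|\widetilde C-C\|_\infty\le c$. Lemma~\ref{l.interp} and Proposition~\ref{p.sync} now give
\[
|\Phi(A,x)-\Phi(A^-,x)|\le\frac c{\sqrt k}+\frac{c(\gamma(x)+c_k)}{\sqrt N}.
\]
We combine this with \eqref{e.ends} and with $\psi(\nu)+\frac12\E\xi^*(X_\nu-X_\mu)\ge I$, and then average over $x$:
\[
\E_x\Phi_N(x)-\E_x\Phi_{N-1}(x)\ge I-\frac c{\sqrt k}-\frac{c\,c_k}{\sqrt N}.
\]
Summing over $N$ and using \eqref{e.approx}, we get $\liminf_N F_N(1,\mu)\ge I-c/\sqrt k$. As $k$ is arbitrary, Theorem~\ref{t.main} follows.

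\section{Proof of the synchronization estimate}\label{s.proof}

Fix a model $C$ and $x\in B$. To realize the perturbation, we append to each $\omega_b$, $1\le b<k$, an independent standard Gaussian vector $g_b\in\R^N$, and add
\[
\sum_{b=1}^{k-1}\Big(x_b\,g_b\cdot\si-\frac{x_b^2}2|\si|^2\Big)
\]
to $Y_k$. For $1\le b<k$, define
\[
K_b := \partial_{x_b}Y_k=g_b\cdot\si-x_b|\si|^2,\qquad
V_b := \frac{kK_b}{Nx_b},\qquad L_b := V_{b+1}-V_b,
\]
where $V_k := 0$. We write $\|\cdot\|$ for the $L^2$ norm under $\la\,\cdot\,\ra_a$. For functions of the first copy, such as $K_b$ and $L_b$, it is the $L^2$ norm under $\la\,\cdot\,\ra$.

\subsection{Fluctuations of the overlap}
The following lemma is the heart of the proof.

\begin{lemma}\label{l.variance}
We have $\la L_b\ra=\rho_b$ for $1\le b<k$. For $1\le a\le k-2$, under $\la\,\cdot\,\ra_a$,
\[
\|R-\rho_a\|\le2\sqrt{D(\rho_{a+1}-\rho_a)}+\|L_a-\rho_a\|+2\|L_{a+1}-\rho_{a+1}\|.
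\]
\end{lemma}

\begin{proof}
Fix $1\le a\le k-2$, and set
\[
T_\ell := \frac{\si\cdot m_\ell}N,\qquad d_\ell := \frac{\si\cdot(m'_\ell-m'_{\ell-1})}N,\qquad M := \sum_{\ell=a+1}^k\ell\,d_\ell.
\]
Then $\la T_\ell\ra=\rho_\ell$, and since $m_a'=m_a$ and $m_k'=\si'$,
\[
S := R-\rho_a=(T_a-\rho_a)+\sum_{\ell=a+1}^kd_\ell.
\]
Conditionally on the whole first copy, $d_{a+1},\ldots,d_k$ are martingale increments. The terms of this decomposition are therefore centered and orthogonal, and
\begin{equation}\label{e.coercive}
\la S(T_a+M)\ra_a=\|T_a-\rho_a\|^2+\sum_{\ell=a+1}^k\ell\,\|d_\ell\|^2\ge\|S\|^2.
\end{equation}

With respect to the product law of $(\omega_0,\ldots,\omega_k,\omega'_{a+1},\ldots,\omega_k')$, the logarithm of the density of $\la\,\cdot\,\ra_a$ is
\[
Y_k-\frac1k\sum_{\ell=0}^{k-1}Y_\ell+\sum_{\ell=a+1}^k\frac\ell k(Y'_\ell-Y'_{\ell-1}).
\]
The last sum involves $g_b$ only when $b\le a$. By \eqref{e.diff}, the gradient of this expression in $g_b$ is
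\[
x_b\Big(\si-\frac1k\sum_{\ell=b}^{k-1}m_\ell+\1_{\{b\le a\}}\sum_{\ell=a+1}^k\frac\ell k(m'_\ell-m'_{\ell-1})\Big).
\]
For any bounded measurable $f=f(\si,\si')$, Gaussian integration by parts thus gives
\[
\la fV_b\ra_a=\Big\la f\Big(\1_{\{b\le a\}}M-\sum_{\ell=b}^{k-1}T_\ell\Big)\Big\ra_a.
\]
This also holds trivially for $b=k$. Taking differences, we get
\begin{equation}\label{e.ibp}
\la fL_b\ra_a=\big\la f\,(T_b-\1_{\{b=a\}}M)\big\ra_a\qquad(1\le b<k).
\end{equation}
The choice $f=1$ shows that $\la L_b\ra=\rho_b$. Now take $f=S$, with $b=a$ and $b=a+1$. Together with \eqref{e.coercive}, this yields
\[
\|S\|^2\le\la S(T_a+M)\ra_a=2\la S(T_a-T_{a+1})\ra_a+\la S(2L_{a+1}-L_a)\ra_a.
\]
Since $S$ is centered, we may center $L_a$ and $L_{a+1}$ in the last term. We conclude by the Cauchy-Schwarz inequality and the bound
\[
\|T_{a+1}-T_a\|^2\le\frac DN\la|m_{a+1}-m_a|^2\ra=D(\rho_{a+1}-\rho_a).\qedhere
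\]
\end{proof}

\subsection{Fluctuations of the perturbation}
We control $K_b$ by the usual convexity argument. We write it with finite differences, because these are stable under a bounded change of the model. Let $\ep := N^{-1/2}$, let $(e_b)$ be the canonical basis of $\R^{k-1}$, and set
\[
\delta_b^+ := \Phi(C,x+\ep e_b)-\Phi(C,x),\qquad\delta_b^- := \Phi(C,x)-\Phi(C,x-\ep e_b).
\]

\begin{lemma}\label{l.conc}
For $1\le b<k$,
\[
\|\ep K_b-\delta_b^+\|\le|\delta_b^+-\delta_b^-|+D+2k
\quad\text{and}\quad
\E_x|\delta_b^+-\delta_b^-|\le(4k+2)D.
\]
\end{lemma}

\begin{proof}
Let $W_\ell$ be the change in $Y_\ell$ when $x$ is replaced by $x\pm\ep e_b$. Then $W_0=\pm\delta_b^\pm$ and $W_k=\pm\ep K_b-\ep^2|\si|^2/2\ge\pm\ep K_b-D/2$. By \eqref{e.rec} and Jensen's inequality,
\[
e^{\ell W_{\ell-1}/k}=\la e^{\ell W_\ell/k}\mid\cF_{\ell-1}\ra\ge\la e^{W_\ell/k}\mid\cF_{\ell-1}\ra^\ell,
\]
so $(e^{W_\ell/k})_{0\le\ell\le k}$ is a supermartingale. Hence
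\[
Z^\pm := \pm(\ep K_b-\delta_b^\pm)-D/2\qquad\text{satisfy}\qquad\la e^{Z^\pm/k}\ra\le1.
\]
As $z^2\le e^z$ for $z\ge0$, the positive parts of $Z^\pm$ have norm at most $k$. The first bound follows, since
\[
|\ep K_b-\delta_b^+|\le|\delta_b^+-\delta_b^-|+D/2+(Z^+)_++(Z^-)_+.
\]

Jensen's inequality also gives $\la Z^++Z^-\ra\le0$, that is, $\delta_b^+-\delta_b^-\ge-D$. It thus suffices to show that $\E_x(\delta_b^+-\delta_b^-)\le4kD$. View $\delta_b^\pm$ as functions of $y=x_b$, the other coordinates being fixed. We have $\delta_b^-(y)=\delta_b^+(y-\ep)$, and \eqref{e.lip2} gives $|\delta_b^+(y)|\le2DN\ep$ for $|y|\le1$. Therefore
\[
\int_{1/k}^{2/k}(\delta_b^+-\delta_b^-)\,\d y=\int_{2/k-\ep}^{2/k}\delta_b^+\,\d y-\int_{1/k-\ep}^{1/k}\delta_b^+\,\d y\le4DN\ep^2=4D.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p.sync}}
Let $\kappa := \|\widetilde C-C\|_\infty$, and mark with a tilde the quantities associated with $(\widetilde C,x)$. By \eqref{e.lip2}, we have $|\widetilde\delta_b^\pm-\delta_b^\pm|\le\kappa$. Lemma~\ref{l.conc} then shows that
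\[
\|\ep K_b-\delta_b^+\|\le|\delta_b^+-\delta_b^-|+D+2k+3\kappa
\]
in both of the models $(C,x)$ and $(\widetilde C,x)$, with the same center $\delta_b^+$. Now $V_b$ is the product of $\ep K_b$ and the number $k/(x_b\sqrt N)\le k^2/\sqrt N$. Hence there are numbers $\lambda_a$ such that, in both models and for $1\le a<k$,
\[
\|L_a-\lambda_a\|\le\eta := \frac{2k^2}{\sqrt N}\Big(\sum_{b=1}^{k-1}|\delta_b^+-\delta_b^-|+D+2k+3\kappa\Big).
\]
By Lemma~\ref{l.variance}, the means of $L_a$ in the two models are $\rho_a$ and $\widetilde\rho_a$. It follows that $|\widetilde\rho_a-\rho_a|\le2\eta$, and that $\|L_a-\widetilde\rho_a\|\le\eta$ in the second model. The inequality of Lemma~\ref{l.variance}, applied to that model, gives for $a\le k-2$
\[
\la|R-\rho_a|\ra_a^{\widetilde C,x}\le2\sqrt{D(\widetilde\rho_{a+1}-\widetilde\rho_a)}+5\eta.
\]
For $a=k-1$, the left side is at most $2D$. By \eqref{e.mono} and the Cauchy-Schwarz inequality,
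\[
\frac1k\sum_{a=1}^{k-1}\la|R-\rho_a|\ra_a^{\widetilde C,x}\le\frac{2D}{\sqrt k}+\frac{2D}k+5\eta.
\]
This is the desired bound, with $\gamma(x) := 10k^2\big(\sum_b|\delta_b^+-\delta_b^-|+D+2k\big)$. The average of $\gamma$ is bounded in terms of $k$ and $D$ by Lemma~\ref{l.conc}. The proofs of Proposition~\ref{p.sync} and Theorem~\ref{t.main} are complete. \qed

\section{Proof of Theorem~\ref{t.soft}}\label{s.soft}

Fix $t$ and $\mu$, and drop them from the notation $\FF_N$. Theorem~\ref{t.main}, applied to the probability measure proportional to $e^{h'\si_1^2}\,\d P_1(\si_1)$, shows that $\FF_N(0,h')$ converges to
\[
f(h') := \inf_{\nu\in\MM_b(\R_+)}\Big(\Psi(\nu,h')+\frac t2\,\E\,\xi^*\Big(\frac{X_\nu-X_\mu}t\Big)\Big).
\]
Let $w := \frac s2\xi$, so that $w^*(\lambda) := \sup_{r\ge0}(\lambda r-w(r))=\frac s2\xi^*(2\lambda/s)$. We need to prove that $\FF_N(s,h)$ converges to $J := \sup_{\lambda\in\R}(f(h+\lambda)-w^*(\lambda))$. Since $w(r)\ge\lambda r-w^*(\lambda)$ for $r\ge0$, we have $\FF_N(s,h)\ge\FF_N(0,h+\lambda)-w^*(\lambda)$, and so $\liminf_N\FF_N(s,h)\ge J$.

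Conversely, let $\eta>0$. As $w$ is smooth and convex on $\R_+$, there is a finite set $\Lambda$ of slopes of tangent lines such that
\[
w(r)\le\eta+\max_{\lambda\in\Lambda}\big(\lambda r-w^*(\lambda)\big)\qquad(0\le r\le D).
\]
Fix $x\in B$, and consider the recursion \eqref{e.rec} for the perturbed model $(C^{N,t,\mu},x)$. Let $\widehat Y_\ell$ be obtained by adding $Nw(N^{-1}|\si|^2)+h|\si|^2$ to $Y_k$, and $Y_\ell^\lambda$ by adding $(h+\lambda)|\si|^2-Nw^*(\lambda)$ instead. Then $\widehat Y_k\le N\eta+\max_{\Lambda} Y_k^\lambda$. Bounding a maximum of exponentials by their sum costs at most $k\log|\Lambda|$ at each of the $k$ steps, so
\[
\widehat Y_0\le N\eta+\max_{\lambda\in\Lambda}Y_0^\lambda+k^2\log|\Lambda|.
\]
The added terms only change the reference measure, and \eqref{e.approx} holds for any reference measure on $[-\sqrt D,\sqrt D]^N$. Therefore
\[
\FF_N(s,h)\le\max_{\lambda\in\Lambda}\big(\FF_N(0,h+\lambda)-w^*(\lambda)\big)+\eta+\frac ck+\frac{k^2\log|\Lambda|}N.
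\]
Letting $N\to\infty$, then $k\to\infty$ and $\eta\to0$, gives $\limsup_N\FF_N(s,h)\le J$. \qed

\end{document}
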